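\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\0}{{\mathbf 0}}
\newcommand{\xx}{{\mathbf x}}
\newcommand{\yy}{{\mathbf y}}
\newcommand{\zz}{{\mathbf z}}
\newcommand{\uu}{{\mathbf u}}
\newcommand{\vv}{{\mathbf v}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\dd}{{\mathbf d}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\Var}{\mathop{\rm Var}}

\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Geodesic Forests with General Weights]{Geodesic Forests with General Weights:\\ a Square-Root Threshold for Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
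We study the forest of point-to-line geodesics in planar last-passage percolation, for a class of i.i.d. weights that contains all bounded and all log-concave laws. We prove that infinite trees appear as soon as the substrate rises above a straight line like $C\sqrt{x\log\log x}$, which contains the concave wedge conjecture. For a family of laws that includes the finite mixtures of exponentials, all trees are finite when the rise is $O(\sqrt x)$, so the critical exponent is $1/2$. Both results follow from a comparison theorem: in every direction, the increments of the Busemann field are bounded in the convex order by those of an exponential random walk. No curvature assumption is made.
\end{abstract}

\maketitle

\section{Introduction}

This article takes up a question on \emph{geodesic forests} raised in the work of L\'opez and Pimentel \cite{LP}. Join every site of a random medium to a fixed line, the substrate, by an optimal path. These paths form trees rooted on the substrate, and one asks whether some tree is infinite. Antunovi\'c and Procaccia \cite{AP} proved that in first-passage percolation all trees are finite when the substrate is flat. A conjecture of Benjamini, recorded in \cite{LP}, says that a wedge in the substrate produces an infinite tree at its tip with positive probability. L\'opez and Pimentel formulated the last-passage version, the concave wedge conjecture, and proved it for exponential weights. In that model the Busemann field along the substrate is a random walk, and the root of the infinite tree is the location of its maximum.

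Much less is known for other weights. Georgiou, Rassoul-Agha and Sepp\"al\"ainen \cite{GRS} constructed the Busemann field from the queueing fixed points of Mairesse and Prabhakar \cite{MP}, under a differentiability hypothesis on the shape function. That hypothesis was recently verified by Janjigian, Rassoul-Agha and Sepp\"al\"ainen \cite{JRS1}, who adapted the first-passage argument of \cite{OAI}. These results give a law of large numbers for the Busemann field, which is the kind of information a macroscopic wedge requires. They do not say how much the substrate has to bend. That depends on the fluctuations of the field, which Kardar--Parisi--Zhang (KPZ) universality predicts to be of order $\sqrt n$ over distance $n$. Alevy and Krishnan \cite{AK} found conditions for adjacent increments to be negatively correlated, but we know of no earlier proof of a diffusive bound, from either side, for a non-solvable law in this model.

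We prove such bounds in every direction, with explicit constants. If the weights are \emph{new better than used}, the increments of the Busemann field along down-right paths are smaller, in the convex order, than those of the exponential random walk with the same means. If they are \emph{new worse than used}, the increments are larger. Every bounded law becomes new better than used after adding a constant, and some laws, such as finite mixtures of exponentials, are covered by both bounds. We deduce that a rise of order $\sqrt{x\log\log x}$ in the substrate creates an infinite tree. Where both bounds apply, a rise of order $\sqrt x$ does not. The converse is proved only for this smaller family of laws, and we do not treat first-passage percolation.

The proof regards the rows of the lattice as queues in series, and inserts one extra customer either before or after a given queue. By Green's formula, the difference between the two operations is an integral over configurations in which two geodesics branch. The integrand has a sign, and it vanishes for exponential weights. The idea that translation invariance expresses a height covariance through the meeting of two paths comes from the work of Gu and Quastel \cite{GQ} on the KPZ equation; see \cite{GQX,Zh} for formulas of this type in the directed landscape. Those papers treat solvable models with a continuous space variable. The insertion identity below is a substitute that works on the lattice and for general weights.

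\section{Definitions and Results}

\subsection{Last-passage percolation with general weights}
Let $\{W_\xx:\xx\in\ZZ^2\}$ be i.i.d. nonnegative, nonconstant random variables with law $G$ and mean $\mu$, and put $\bar G(t):=\P(W_\0>t)$. Write $\xx=(x(1),x(2))$, $|\xx|:=|x(1)|+|x(2)|$, $\ee_1:=(1,0)$, $\ee_2:=(0,1)$ and $\dd:=(1,1)$. For $\xx\le\yy$ (coordinatewise), the \emph{last-passage time} $L(\xx,\yy)$ is the largest total weight of an up-right path from $\xx$ to $\yy$, both endpoints included.

The law $G$ is \emph{new better than used} (NBU) if $\bar G(s+t)\le\bar G(s)\bar G(t)$ for all $s,t\ge0$. It is \emph{new worse than used} (NWU) if the opposite inequality holds for all $s,t\geq0$. Throughout the article we assume that there is $c\ge0$ such that
\begin{equation}\label{hyp}
\bar G(s+t+c)\le \bar G(s)\,\bar G(t)\qquad\mbox{for all }s,t\ge0\,.
\end{equation}
Equivalently, $W_\0+c$ is NBU. In particular $G$ has an exponential moment.

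A \emph{substrate} is a path $\phi=(\phi_j)_{j\in\ZZ}$ with $\phi_0=\0$ and steps $\ee_1$ or $-\ee_2$, so that $|\phi_j|=|j|$. A \emph{concave corner} is a site of $\phi$ entered by a step $-\ee_2$ and left by a step $\ee_1$. We denote the set of concave corners by $\cC(\phi)$. We assume that $\0\in\cC(\phi)$ and that there are infinitely many corners on each side of $\0$.

Suppose that $G$ is continuous. If $\xx\ge\zz+\dd$ for some corner $\zz$, the \emph{root} of $\xx$ is the a.s. unique corner
$$\Phi(\xx):=\mathop{\rm arg\,max}_{\zz\in\cC(\phi),\ \zz+\dd\le\xx}L(\zz+\dd,\xx)\,.$$
The maximising paths form the \emph{geodesic forest}, and the tree rooted at $\zz$ has vertex set $\cT_\zz:=\{\xx:\Phi(\xx)=\zz\}$. For $\lambda>0$ we measure the height of a site above the line of slope $-\lambda$ by
$$\Delta_\lambda(\zz):=\lambda z(1)+z(2)\,.$$

\begin{thm}\label{thm:perc}
Let $G$ be continuous and satisfy \eqref{hyp}, and let $\lambda>0$. There is $C=C(G,\lambda)<\infty$ with the following property. If
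\begin{equation}\label{rise}
\Delta_\lambda(\zz)\ge C\sqrt{|\zz|\log\log|\zz|}\quad\mbox{for all but finitely many }\zz\in\cC(\phi)\,,
\end{equation}
then a.s. the geodesic forest contains an infinite tree. If moreover the support of $G$ is unbounded or contains $0$, then $\P(\#\cT_\0=\infty)>0$.
\end{thm}

\begin{thm}\label{thm:finite}
Let $G$ be continuous and NWU, and satisfy \eqref{hyp}. Suppose that, for some $\lambda>0$ and $M<\infty$, the inequality $\Delta_\lambda(\zz)\le M\sqrt{|\zz|}$ holds for infinitely many corners on each side of the origin. Then a.s. every tree of the geodesic forest is finite.
\end{thm}

The first corollary is the concave wedge conjecture for these weights. The second identifies the critical exponent.

\begin{coro}
Let $G$ be continuous and satisfy \eqref{hyp}, with a support that is unbounded or contains $0$. If $\phi_j(2)/\phi_j(1)\to-\lambda_\pm$ as $j\to\pm\infty$, where $0<\lambda_+<\lambda_-<\infty$, then $\P(\#\cT_\0=\infty)>0$.
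\end{coro}

\begin{proof}
For $\lambda\in(\lambda_+,\lambda_-)$, the height $\Delta_\lambda(\phi_j)$ grows linearly in $|j|$, so \eqref{rise} holds.
\end{proof}

\begin{coro}
Let $G$ be as in Theorem \ref{thm:finite}, and let $\lambda>0$ and $\theta\in(0,1]$. Suppose that $\Delta_\lambda(\zz)/|\zz|^\theta$ stays between two positive constants as $|\zz|\to\infty$ in $\cC(\phi)$. Then
$$\P(\#\cT_\0=\infty)>0\quad\mbox{if and only if}\quad\theta>1/2\,.$$
\end{coro}

\begin{proof}
An NWU law has unbounded support, since $\bar G(ks)\ge\bar G(s)^k$. Apply Theorem \ref{thm:perc} if $\theta>1/2$ and Theorem \ref{thm:finite} otherwise.
\end{proof}

\begin{rem}
The last assertion of Theorem \ref{thm:perc} needs some condition on the support. If the weights lie in $[2,3]$ and both $(1,-2)$ and $(-2,1)$ are corners, then $\cT_\0=\{\dd\}$.
\end{rem}

\subsubsection{Examples of admissible laws}\

\medskip
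\noindent{\bf Bounded weights.} If $W_\0\le b$, then \eqref{hyp} holds with $c=b$, because its left side is zero.

\medskip
\noindent{\bf Log-concave weights.} If $G$ has a log-concave density on $[0,\infty)$, then $\log\bar G$ is concave and vanishes at $0$. It is therefore subadditive, and \eqref{hyp} holds with $c=0$.

\medskip
\noindent{\bf Mixtures of exponentials.} Let $\bar G(t)=\E e^{-\Theta t}$, where $\Theta>0$ takes finitely many values. The variables $e^{-\Theta s}$ and $e^{-\Theta t}$ are positively correlated, so $G$ is NWU. If $\Theta$ takes its smallest value $\theta_0$ with probability $p$, then $pe^{-\theta_0t}\le\bar G(t)\le e^{-\theta_0t}$. Hence \eqref{hyp} holds once $e^{-\theta_0c}\le p^2$. Both theorems apply to these laws.

\subsection{Fluctuations of the Busemann field}
Here $G$ need not be continuous. The next proposition collects the facts on last-passage percolation that we take from the literature. Part (a) is due to Martin \cite{Ma}, and part (b) is Theorem 2.1 of \cite{JRS1}. Part (c) follows from (b) and \cite{GRS}, and is stated in this form in Theorem 3.4 of \cite{JRS2}.

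\begin{prop}\label{known}
Let the weights be i.i.d., nonnegative and nonconstant, with an exponential moment.
\begin{enumerate}
\item[(a)] There is a continuous, concave, symmetric and homogeneous function $g$ on $\R_+^2$ such that a.s. $L(\0,\xx)=g(\xx)+o(|\xx|)$ as $|\xx|\to\infty$ in $\ZZ_+^2$. As $s\downarrow0$, $g(1,s)=\mu+2\sqrt{s\Var W_\0}+o(\sqrt s)$.
\item[(b)] The function $g$ is differentiable in the open quadrant.
\item[(c)] Fix $a>0$ and put $\rho=(\rho_1,\rho_2):=\nabla g(1,a)$. Call a sequence $(\vv_n)$ $a$-directed if $|\vv_n|\to\infty$ and every limit point $\zeta$ of $\vv_n/|\vv_n|$ lies in the open quadrant and has $\nabla g(\zeta)=\rho$. There is a stationary integrable field $B_a$ such that a.s., for all $\xx,\yy$ and all $a$-directed sequences,
$$B_a(\xx,\yy)=\lim_{n\to\infty}\big(L(\xx,\vv_n)-L(\yy,\vv_n)\big)\,.$$
Moreover $\E B_a(\xx,\yy)=\rho\cdot(\yy-\xx)$, and a.s.
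\begin{equation}\label{recovery}
\min\{B_a(\xx,\xx+\ee_1),B_a(\xx,\xx+\ee_2)\}=W_\xx\,.
\end{equation}
\end{enumerate}
\end{prop}

By (a) and (b), $\rho_1$ and $\rho_2$ are continuous in $a$ and strictly larger than $\mu$. Also $\rho\to(\mu,\infty)$ as $a\to0$, and $\rho\to(\infty,\mu)$ as $a\to\infty$. So every $\lambda>0$ equals $\rho_1/\rho_2$ for some $a$.

For integrable random variables we write $X\le_{\rm cx}Y$ if $\E h(X)\le\E h(Y)$ for every convex function $h$. Let $\Gamma_k$ and $\Gamma'_l$ be independent sums of $k$ and $l$ independent exponential variables of mean one.

\begin{thm}\label{thm:cx}
Assume \eqref{hyp}. For every $a>0$ and every $\zz=(k,-l)$ with $k,l\ge0$,
\begin{equation}\label{upper}
B_a(\0,\zz)-\rho\cdot\zz\ \le_{\rm cx}\ (\rho_1+c)(\Gamma_k-k)-(\rho_2+c)(\Gamma'_l-l)\,.
\end{equation}
If $G$ is also NWU, then
\begin{equation}\label{lower}
B_a(\0,\zz)-\rho\cdot\zz\ \ge_{\rm cx}\ \rho_1(\Gamma_k-k)-\rho_2(\Gamma'_l-l)\,.
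\end{equation}
\end{thm}

For exponential weights one may take $c=0$. The two bounds then coincide and give the law of the random walk used in \cite{LP}. In general,
$$\Var B_a(\0,\zz)\le(\rho_1+c)^2k+(\rho_2+c)^2l\,,$$
and in the NWU case $\Var B_a(\0,\zz)\ge\rho_1^2k+\rho_2^2l$. Thus, for the laws covered by both bounds, the Busemann field has the roughness exponent $1/2$ predicted by KPZ universality, in every direction.

\subsubsection{Conjectural picture}
For continuous laws satisfying \eqref{hyp}, we expect the Busemann field along a substrate to scale to a nondegenerate Brownian motion. Theorem \ref{thm:finite} should then hold without the NWU assumption, and the exact threshold should be that of the law of the iterated logarithm. We prove neither statement.

\section{Proofs}

We will use the following standard consequence of planarity. If
\begin{equation}\label{cross}
u(1)\le u'(1)\le v(1)\le v'(1)\quad\mbox{and}\quad u'(2)\le u(2)\le v'(2)\le v(2)\,,
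\end{equation}
then every up-right path from $\uu$ to $\vv'$ shares a site with every up-right path from $\uu'$ to $\vv$. Exchanging their final parts gives $L(\uu,\vv')+L(\uu',\vv)\le L(\uu,\vv)+L(\uu',\vv')$.

\subsection{Inserting a customer}
A \emph{profile} is a sequence $\alpha=(\alpha_j)_{j\ge1}$ of nonnegative numbers, with the convention $\alpha_0=0$. Given nonnegative $w=(w_j)_{j\ge1}$, define the profile $\beta=Q(\alpha,w)$ by
$$\beta_j=\max\{\beta_{j-1},\alpha_j\}+w_j\,.$$
These are the departure times of a queue with arrival times $\alpha$ and service times $w$.

Fix $\rho_1>\mu$. Let $A^0$ list, in increasing order, the points of a Poisson process on $(0,\infty)$ of intensity $1/\rho_1$, independent of the weights. Put $A^r:=Q\big(A^{r-1},(W_{(j,r)})_{j\ge1}\big)$ for $r\ge1$, and
$$T(j,r):=A^r_j=\max_{1\le i\le j}\left\{A^0_i+L\big((i,1),(j,r)\big)\right\}\,.$$
The sign of the kernel
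$$K(s,t):=\bar G(s)\bar G(t)-\bar G(s+t)\,,\qquad s,t\ge0\,,$$
distinguishes NBU laws ($K\ge0$) from NWU laws ($K\le0$).

\begin{lem}\label{insertion}
Fix $n,k\ge1$ and $l\ge0$. Let $f$ be bounded and of class $C^1$, with $f'$ bounded and nonnegative. For $N>k$ put $\xx=(N,n)$ and $\yy=(N-k,n+l)$. Then, as $N\to\infty$,
\begin{multline}\label{identity}
\rho_1\,\E f\big(T(\xx)-T(\yy)\big)-\E\int_{T(\xx-\ee_1)}^{T(\xx)}f\big(t-T(\yy)\big)\,dt\\
=\int_0^\infty\!\!\int_0^\infty K(s,t)\Psi_N(s,t)\,ds\,dt+o(1)\,,
\end{multline}
where $\Psi_N$ is a bounded nonnegative function, which vanishes if $f$ is constant.
\end{lem}

\begin{proof}
\emph{Step 1: an interpolation between the two terms.} For $0\le r\le n$, a profile $\alpha$ and $\zz\in\{\xx,\yy\}$, let $F^r_\zz(\alpha)$ be the value that $T(\zz)$ takes when $A^r$ is replaced by $\alpha$ and the recursion is continued from there. It is a Lipschitz function of $\alpha_1,\dots,\alpha_N$, and it depends only on the weights above row $r$. For a curve $\gamma$ of profiles whose first $N$ entries are Lipschitz, define
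$$I_r(\gamma):=\int_\gamma f\big(F^r_\xx-F^r_\yy\big)\,dF^r_\xx\,.$$
If $\alpha$ is nondecreasing and unbounded and $t\ge0$, let $\alpha\oplus t$ be the nondecreasing profile obtained by inserting the entry $t$ into $\alpha$. Put
$$\kappa_r:=\E\,I_r\big(t\mapsto A^r\oplus t,\ t\ge0\big)\,.$$
Only $t\le A^r_N$ contributes, so $\kappa_r$ is finite.

For $r=n$ we have $F^n_\xx(\alpha)=\alpha_N$. The $N$th entry of $A^n\oplus t$ moves only for $t\in[A^n_{N-1},A^n_N]$, where it equals $t$. In that range the first $N-1$ entries are those of $A^n$, so $F^n_\yy=T(\yy)$. Hence
$$\kappa_n=\E\int_{T(\xx-\ee_1)}^{T(\xx)}f\big(t-T(\yy)\big)\,dt\,.$$

For $r=0$ we have $F^0_\xx(\alpha)=\max_{i\le N}\{\alpha_i+L((i,1),\xx)\}$. For a.e. $t$, the derivative of $F^0_\xx(A^0\oplus t)$ is the indicator that the inserted point is the maximiser. Mecke's formula \cite[Theorem 4.1]{LaPe} states that
$$\E\int_0^\infty\psi(t,A^0\oplus t)\,dt=\rho_1\,\E\sum_{i\ge1}\psi(A^0_i,A^0)$$
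for nonnegative or integrable $\psi$. We apply it conditionally on the weights. Since a.s. exactly one point of $A^0$ is the maximiser, we get
$$\kappa_0=\rho_1\,\E f\big(T(\xx)-T(\yy)\big)\,.$$
So the left side of \eqref{identity} is $\sum_{r=1}^n(\kappa_{r-1}-\kappa_r)$.

\emph{Step 2: one row.} Fix $1\le r\le n$. Write $\alpha=A^{r-1}$, $w=(W_{(j,r)})_{j\ge1}$ and $\beta=Q(\alpha,w)$, and drop the index $r$ from $I_r$ and $F^r_\zz$. The sequence $w$ is independent of $(\alpha,F_\xx,F_\yy)$. For $j\ge1$ consider the three curves
\begin{align*}
\gamma_j^-&:\ t\mapsto Q(\alpha\oplus t,w)\,,&&\alpha_{j-1}\le t\le\alpha_j\,,\\
\gamma_j^+&:\ t\mapsto \beta\oplus t\,,&&\beta_{j-1}\le t\le\beta_j\,,\\
\eta_j&:\ u\mapsto Q(\alpha\oplus\alpha_{j-1},w^{j,u})\,,&&0\le u\le w_j\,,
\end{align*}
where $w^{j,u}$ is $w$ with its $j$th entry replaced by $u$. Along $\gamma^-_j$ the extra customer is inserted before the queue, and along $\gamma_j^+$ after it. All three curves have $I=0$ when $j>N$. Since $F^{r-1}_\zz=F_\zz\circ Q(\cdot,w)$,
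\begin{equation}\label{split}
\kappa_{r-1}=\sum_{j=1}^N\E I(\gamma_j^-)\,,\qquad\kappa_r=\sum_{j=1}^N\E I(\gamma_j^+)\,.
\end{equation}

Fix $j\le N$ and put $b:=\beta_{j-1}$, $\sigma:=\max\{b,\alpha_j\}$, $U:=w_j$ and $V:=w_{j+1}$. For $X,Y\ge0$, let $P(X,Y)$ be the profile $\pi$ defined by
$$(\pi_1,\dots,\pi_{j+1})=(\beta_1,\dots,\beta_{j-1},X,Y)\,,\qquad\pi_{i+1}=\max\{\pi_i,\alpha_i\}+w_{i+1}\ \mbox{ for }i>j\,.$$
The pair $(U,V)$ is independent of $(P,b,\sigma,F_\xx,F_\yy)$. Through $P$ we regard $F_\xx$ and $F_\yy$ as functions of $(X,Y)$, and $I$ as a line integral in the plane. Using $b\ge\alpha_{j-1}$, one reads off the following from the definition of $Q$.
\begin{itemize}
\item The curve $\eta_j$ followed by $\gamma_j^-$ is the graph $Y=\max\{X,\sigma\}+V$, with $X$ increasing from $b$ to $\sigma+U$. The first curve covers $X\le b+U$ and the second covers the rest.
\item The curve $\eta_{j+1}$ is the segment from $(\sigma+U,\sigma+U)$ to $(\sigma+U,\sigma+U+V)$.
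\item The curve $\gamma_j^+$ is the segment from $(b,\sigma+U)$ to $(\sigma+U,\sigma+U)$, except that $w_{i+1}$ is replaced by $w_i$ for $i>j$ in the definition of $P$. This replacement does not change $\E I(\gamma_j^+)$.
\end{itemize}
Add the segment from $(b,\sigma+U)$ to $(b,\sigma+V)$. Its integral has mean zero, because exchanging $U$ and $V$ reverses its orientation. Together with $\eta_j$, $\gamma^-_j$, and the reversals of the two segments above, it forms a closed polygon.

Put $J:=\partial_X\varphi\,\partial_YF_\xx-\partial_Y\varphi\,\partial_XF_\xx$, where $\varphi:=f(F_\xx-F_\yy)$. Green's formula extends to Lipschitz functions by mollification. It shows that the integral around the polygon is $-\iint\omega J\,dX\,dY$, where
$$\omega(X,Y):=\mathbf 1_{\{b<X<\sigma+U\}}\Big(\mathbf 1_{\{Y<\max\{X,\sigma\}+V\}}-\mathbf 1_{\{Y<\sigma+U\}}\Big)\,.$$
Now $J$ is bounded and does not depend on $(U,V)$, so we may average $\omega$ over $(U,V)$. For $X<\sigma$ the average is zero, since $U$ and $V$ have the same law. For $X=\sigma+s$ and $Y=X+t$ with $s>0$, it equals
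$$\P(U>s)\P(V>t)-\P(U>s\,,\,U>s+t)\,,$$
which is $0$ for $t<0$ and $K(s,t)$ for $t>0$. Therefore
\begin{multline}\label{cell}
\E I(\gamma_j^-)-\E I(\gamma_j^+)+\E I(\eta_j)-\E I(\eta_{j+1})\\
=\int_0^\infty\!\!\int_0^\infty K(s,t)\,\E\big[-J(\sigma+s,\sigma+s+t)\big]\,ds\,dt\,.
\end{multline}

\emph{Step 3: the sign.} We claim that $J\le0$ a.e. For $\zz\in\{\xx,\yy\}$ we can write
$$F_\zz(X,Y)=\max\{m^0_\zz\,,\,X+m^1_\zz\,,\,Y+m^2_\zz\}\,,$$
where the constants $m^i_\zz\in[-\infty,\infty)$ do not depend on $(X,Y)$. Here $m^1_\zz$ is the largest weight collected after $(j,r)$ by a path to $\zz$ that leaves $(j,r)$ upwards. Likewise, $m^2_\zz$ is the largest weight collected after $(j+1,r)$ by a path from that site to $\zz$. If $\zz$ is the starting site the corresponding constant is $0$, and if there is no such path it is $-\infty$. In particular the partial derivatives of $F_\zz$ take the values $0$ and $1$, and
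$$J=f'(F_\xx-F_\yy)\,\big(\partial_YF_\yy\,\partial_XF_\xx-\partial_XF_\yy\,\partial_YF_\xx\big)\quad\mbox{a.e.}$$

Suppose that $\partial_YF_\yy=\partial_XF_\xx=1$ at $(X,Y)$. Then $m^2_\yy$ and $m^1_\xx$ are finite, and
\begin{equation}\label{prefer}
Y+m^2_\yy\ge X+m^1_\yy\,,\qquad X+m^1_\xx\ge Y+m^2_\xx\,.
\end{equation}
Finiteness of $m^2_\yy$ gives $j+1\le y(1)<x(1)$, and finiteness of $m^1_\xx$ then gives $x(2)\ge r+1$. By \eqref{cross}, every path from $(j,r+1)$ to $\xx$ meets every path from $(j+1,r)$ to $\yy$. Exchanging the final parts of the optimal ones yields $m^1_\yy+m^2_\xx\ge m^1_\xx+m^2_\yy$. This forces equality in \eqref{prefer}, which confines $(X,Y)$ to a line. Hence $\partial_YF_\yy\,\partial_XF_\xx=0$ a.e., and the claim follows. Clearly $J=0$ if $f$ is constant.

\emph{Step 4: the boundary term.} Sum \eqref{cell} over $j\le N$ and use \eqref{split}. The terms $\E I(\eta_j)$ telescope, and only $\E I(\eta_1)$ remains. Along $\eta_1$, the function $F_\xx$ is the maximum of two quantities. One is $u+L((1,r),\xx)-w_1$, and the other is a constant that is at least $\alpha_{N-1}\ge A^0_{N-1}$. So
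$$|I(\eta_1)|\le\|f\|_\infty\,W_{(1,r)}\,\mathbf 1_{\{L((1,r),\xx)>A^0_{N-1}\}}\,.$$
As $N\to\infty$, we have $L((1,r),\xx)/N\to\mu$ and $A^0_{N-1}/N\to\rho_1>\mu$ a.s. By dominated convergence, $\E I(\eta_1)\to0$. Summing over $r$ proves \eqref{identity}, with $\Psi_N$ the sum over $r$ and $j$ of the expectations on the right side of \eqref{cell}.
\end{proof}

\subsection{Comparison with the exponential random walk}
Fix $a>0$, let $\rho=\nabla g(1,a)$, and write $B$ for $B_a$. We first pass from the queues to the Busemann field.

\begin{lem}\label{limit}
Let $f$ be as in Lemma \ref{insertion}, and let $\zz=(k,-l)$ with $k\ge1$ and $l\ge0$. If $G$ is NBU, then
\begin{equation}\label{stein}
\E\int_{B(\ee_1,\zz)}^{B(\0,\zz)}f(t)\,dt\ \le\ \rho_1\,\E f\big(B(\0,\zz)\big)\,.
\end{equation}
If $G$ is NWU, the opposite inequality holds.
\end{lem}

\begin{proof}
Let $(S_i)_{i\ge0}$ be a random walk, independent of the weights, with $S_0=0$ and exponential steps of mean $\rho_1$. For $\uu\in\{\0,\ee_1,\zz\}$ define
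$$H_{n,N}(\uu):=\max_{u(1)\le i<N}\big\{L(\uu,(i,n-1))-S_i\big\}\,,\qquad H_n(\uu):=\sup_NH_{n,N}(\uu)\,.$$
By the reflection $\uu\mapsto(N,n)-\uu$, the three variables $H_{n,N}(\uu)$ have the same joint law as the three variables $T((N,n)-\uu)-A^0_N$. By Proposition \ref{known}(a) and the law of large numbers, a.s.
\begin{equation}\label{lln}
L(\uu,(i,n-1))-S_i=g(i,n)-\rho_1i+o(i+n)\quad\mbox{as }i+n\to\infty\,.
\end{equation}

Fix $n$. Since $g(i,n)\sim\mu i$ and $\mu<\rho_1$, we have $H_{n,N}(\uu)=H_n(\uu)$ for all large $N$. Also
$$0\le H_{n,N}(\0)-H_{n,N}(\ee_1)\le S_1+\sum_{r=0}^{n-1}W_{(0,r)}\,.$$
So we may let $N\to\infty$ in Lemma \ref{insertion} by dominated convergence. In the NBU case this gives
\begin{equation}\label{steinn}
\E\int_{H_n(\ee_1)-H_n(\zz)}^{H_n(\0)-H_n(\zz)}f(t)\,dt\ \le\ \rho_1\,\E f\big(H_n(\0)-H_n(\zz)\big)\,.
\end{equation}
In the NWU case it gives the opposite inequality. Taking $f\equiv1$ in Lemma \ref{insertion} shows that $D_n:=H_n(\0)-H_n(\ee_1)\ge0$ has mean exactly $\rho_1$.

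Now let $n\to\infty$. The concave function $s\mapsto g(s,1)-\rho_1s$ on $[0,\infty)$ tends to $-\infty$ linearly and has infinite slope at $0$. It is therefore maximal exactly where $\partial_1g(s,1)=\rho_1$, which includes $s=1/a$. At every maximiser, Euler's relation gives $\partial_2g(s,1)=g(s,1)-\rho_1s=\rho_2$. So, by \eqref{lln}, the endpoints $\vv_n(\uu)$ that achieve $H_n(\uu)$ form an $a$-directed sequence. For large $n$, the difference $H_n(\uu)-H_n(\uu')$ lies between the values of $L(\uu,\vv)-L(\uu',\vv)$ at $\vv=\vv_n(\uu')$ and at $\vv=\vv_n(\uu)$. By Proposition \ref{known}(c), it converges a.s. to $B(\uu,\uu')$.

In particular $D_n\to B(\0,\ee_1)$, and the limit also has mean $\rho_1$. By Scheff\'e's lemma, $(D_n)$ is uniformly integrable. The integral in \eqref{steinn} is at most $\|f\|_\infty D_n$ in absolute value, so we may pass to the limit in \eqref{steinn}.
\end{proof}

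\noindent{\bf Proof of Theorem \ref{thm:cx}.} Suppose first that $G$ is NBU. Let $h$ be convex, Lipschitz and of class $C^1$, and put
$$\tilde h(s):=\int_0^\infty h(s+\rho_1u)\,e^{-u}\,du\,.$$
Then $\tilde h$ has the same three properties, and $\tilde h-\rho_1\tilde h'=h$. So $f:=\tilde h'$ is admissible in Lemma \ref{limit}. By \eqref{stein} and stationarity,
$$\E h\big(B(\0,\zz)\big)=\E\big(\tilde h-\rho_1f\big)\big(B(\0,\zz)\big)\le\E\tilde h\big(B(\ee_1,\zz)\big)=\E\tilde h\big(B(\0,\zz-\ee_1)\big)\,.$$
Iterate this $k$ times. Functions $h$ of the above kind determine the convex order, so
\begin{equation}\label{onedir}
B\big(\0,(k,-l)\big)\le_{\rm cx}B(\0,-l\ee_2)+\rho_1\Gamma_k\,,
\end{equation}
where $\Gamma_k$ is independent of $B$. Exchange the two coordinates, which replaces $a$ by $1/a$, and apply \eqref{onedir} with no vertical displacement. This gives $B(\0,l\ee_2)\le_{\rm cx}\rho_2\Gamma'_l$. Now $B(\0,-l\ee_2)$ has the law of $-B(\0,l\ee_2)$, and the convex order is preserved by changing signs and by adding independent variables. Hence
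\begin{equation}\label{nbu}
B(\0,\zz)\le_{\rm cx}\rho_1\Gamma_k-\rho_2\Gamma'_l\,.
\end{equation}
If $G$ is NWU, every inequality above is reversed, which proves \eqref{lower}.

Finally, assume only \eqref{hyp}. The weights $W_\xx+c$ are NBU. Adding $c$ to the weights replaces $\rho$ by $\rho+c\dd$ and $B(\0,\zz)$ by $B(\0,\zz)+c\dd\cdot\zz$, so it leaves $B(\0,\zz)-\rho\cdot\zz$ unchanged. Applying \eqref{nbu} to these weights proves \eqref{upper}.\qed

\subsection{The Busemann field along the substrate}
From now on $G$ is continuous. Given $\lambda$, choose $a$ with $\rho_1/\rho_2=\lambda$, so that $\rho\cdot\zz=\rho_2\Delta_\lambda(\zz)$. Fix an $a$-directed sequence with $v_n(1)+v_n(2)=n$. We use the version
$$B(\xx,\yy):=\limsup_{n\to\infty}\big(L(\xx,\vv_n)-L(\yy,\vv_n)\big)\,,$$
which is defined for every configuration of weights. Put $\chi:=\max\{\rho_1,\rho_2\}+c$ and
\begin{equation}\label{walk}
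R_j:=B(\phi_j+\dd,\dd)+\rho_2\Delta_\lambda(\phi_j)\,,\qquad j\in\ZZ\,.
\end{equation}
For $i<j$, the difference $R_i-R_j$ has the law of $B(\0,\zz)-\rho\cdot\zz$ with $\zz=\phi_j-\phi_i$. Theorem \ref{thm:cx} applies to it, with $k+l=j-i$.

\begin{lem}\label{lil}
There is an absolute constant $C_0$ such that a.s.
$$\limsup_{|j|\to\infty}\frac{|R_j|}{\sqrt{|j|\log\log|j|}}\le C_0\chi\,.$$
If $G$ is NWU and $\mathcal J\subset\ZZ$ is a fixed infinite set, then a.s. $\sup_{j\in\mathcal J\setminus\{0\}}R_j/\sqrt{|j|}=\infty$.
\end{lem}

\begin{proof}
We have $\E e^{u(\Gamma_1-1)}\le e^{u^2}$ for $|u|\le1/2$. So \eqref{upper} gives
$$\E e^{\theta(R_j-R_i)}\le e^{\chi^2\theta^2|j-i|}\qquad\mbox{for }|\theta|\le1/(2\chi)\,,$$
and hence, for $u>0$,
$$\P\Big(|R_j-R_i|>4\chi\big(\sqrt{|j-i|u}+u\big)\Big)\le2e^{-u}\,.$$
For $p\ge2$ and $0\le q\le p$, apply this to the $2^q$ dyadic subintervals of $[0,2^p]$ of length $2^{p-q}$, with $u=u_q:=2\log p+q$. The total failure probability is at most $2p^{-2}\sum_q(2/e)^q$, which is summable in $p$. Each interval $[0,j]$ with $j\le2^p$ is a union of dyadic intervals of distinct lengths. So a.s., for all large $p$,
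$$\max_{0\le j\le2^p}|R_j|\le4\chi\sum_{q=0}^p\Big(\sqrt{2^{p-q}u_q}+u_q\Big)\le C_1\chi\sqrt{2^p\log p}\,,$$
where $C_1$ is absolute. The same bound holds for negative $j$, which proves the first assertion.

For the second, put $Z_j:=R_j/\sqrt{|j|}$ and fix $M>0$. By \eqref{upper}, $\E Z_j^2\le\chi^2$. By \eqref{lower}, $\E(Z_j-M)^+$ is at least the corresponding expectation for a normalised sum of independent centred exponential variables. The variance of that sum is at least $\min\{\rho_1,\rho_2\}^2$. By the central limit theorem, $\E(Z_j-M)^+\ge\delta$ for some $\delta=\delta(M)>0$ and all large $|j|$. The Cauchy--Schwarz inequality then gives $\P(Z_j>M)\ge\delta^2/\chi^2$. Therefore $Z:=\limsup Z_j$, taken as $|j|\to\infty$ in $\mathcal J$, satisfies $\P(Z\ge M)>0$.

Changing finitely many weights changes $R_j$ by an amount that is bounded uniformly in $j$, so it does not change $Z$. By Kolmogorov's zero--one law, $Z$ is a.s. constant. Since $M$ was arbitrary, $Z=\infty$ a.s.
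\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:perc}.} We first show that, almost surely, for every corner $\zz_0$,
\begin{equation}\label{criterion}
B(\zz+\dd,\zz_0+\dd)\le0\ \mbox{ for all }\zz\in\cC(\phi)\quad\Longrightarrow\quad\#\cT_{\zz_0}=\infty\,.
\end{equation}
By \eqref{recovery} and the additivity of $B$, we have $L(\uu,\xx)\le B(\uu,\xx)+W_\xx$ for all $\uu\le\xx$. Consider the infinite path from $\zz_0+\dd$ that always steps to a neighbour achieving the minimum in \eqref{recovery}. For $\xx$ on this path, the last inequality is an equality when $\uu=\zz_0+\dd$. So, for every corner $\zz$ with $\zz+\dd\le\xx$,
$$L(\zz+\dd,\xx)-L(\zz_0+\dd,\xx)\le B(\zz+\dd,\zz_0+\dd)\le0\,.$$
Roots are a.s. unique, so $\Phi(\xx)=\zz_0$. This proves \eqref{criterion}.

Take $C>C_0\chi/\rho_2$. By \eqref{rise}, \eqref{walk} and Lemma \ref{lil}, a.s.
\begin{equation}\label{drift}
B(\zz+\dd,\dd)\to-\infty\quad\mbox{as }|\zz|\to\infty\mbox{ in }\cC(\phi)\,.
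\end{equation}
Hence $\zz\mapsto B(\zz+\dd,\dd)$ has a maximiser $\zz_0$ in $\cC(\phi)$. Its tree is infinite by \eqref{criterion}.

It remains to show that $\0$ is a maximiser with positive probability. Every corner $\zz\ne\0$ has one positive and one negative coordinate. So no path from $\zz+\dd$ visits $\dd$, and $\zz+\dd$ lies outside the quadrant $\Lambda:=\{\xx\ge\dd\}$. In particular,
$$\sup_{\zz\in\cC(\phi)\setminus\{\0\}}B(\zz+\dd,\dd)+W_\dd$$
is independent of $W_\dd$, and it is finite by \eqref{drift}. If $G$ has unbounded support, $W_\dd$ exceeds this variable with positive probability, as required.

Suppose now that the support contains $0$. Choose $\epsilon>0$, then an integer $r$, then an integer $r'>r$, so that each of the following events has probability larger than $3/4$:
\begin{enumerate}
\item[(i)] $W_\dd>\epsilon$;
\item[(ii)] $B(\zz+\dd,\dd)<0$ for all corners with $|\zz|>r$;
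\item[(iii)] $B(\yy,\dd)<-\epsilon$ for all $\yy\in\mathcal Y:=\{(i,r'+1),(r'+1,i):-r\le i\le0\}$.
\end{enumerate}
For (ii) this is possible by \eqref{drift}. For (iii), note that \eqref{recovery} gives
$$B\big((i,r'+1),\dd\big)\le B\big((i,1),\dd\big)-\sum_{q=1}^{r'}W_{(i,q)}\,,$$
which tends to $-\infty$ as $r'\to\infty$. The same holds with the coordinates exchanged.

Let $\mathcal V$ be the set of sites of $[-r,r']^2$ outside $\Lambda$. Passage times from $\dd$ do not involve the weights in $\mathcal V$, so the events (i)--(iii) are decreasing in those weights. So is the event that the total weight $W(\mathcal V)$ is less than $\epsilon$, which has positive probability. By Harris' inequality, applied conditionally on the other weights, all four events occur together with positive probability.

On their intersection, let $\zz\ne\0$ be a corner with $|\zz|\le r$. Then $\zz+\dd\in\mathcal V$. A path from $\zz+\dd$ leaves $\mathcal V$ at a site $\yy$ that lies in $\mathcal Y$ or in $\Lambda\setminus\{\dd\}$. In the second case $L(\yy,\vv_n)\le L(\dd,\vv_n)-W_\dd$. Therefore
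$$B(\zz+\dd,\dd)\le W(\mathcal V)+\max\Big\{-W_\dd\,,\,\max_{\yy\in\mathcal Y}B(\yy,\dd)\Big\}<0\,.$$
Together with (ii) and \eqref{criterion}, this shows that $\P(\#\cT_\0=\infty)>0$.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:finite}.} Apply the second part of Lemma \ref{lil} twice: once to the positive and once to the negative indices of corners with $\Delta_\lambda(\phi_j)\le M\sqrt{|j|}$. By \eqref{walk}, a.s. $B(\zz+\dd,\dd)$ is unbounded above along the corners on each side of the origin.

Fix a corner $\zz_0$. There are then a corner $\zz_-$ to its left and a corner $\zz_+$ to its right with $B(\zz_\pm+\dd,\zz_0+\dd)>0$. So, for all large $n$,
$$L(\zz_\pm+\dd,\vv_n)>L(\zz_0+\dd,\vv_n)\,.$$
For such $n$, let $\xx\ge\zz_0+\dd$ satisfy $x(1)+x(2)=n$. If $x(1)\ge v_n(1)$, then \eqref{cross} holds with $\uu=\zz_0+\dd$, $\uu'=\zz_++\dd$, $\vv=\vv_n$ and $\vv'=\xx$. Hence
$$L(\zz_++\dd,\xx)-L(\zz_0+\dd,\xx)\ge L(\zz_++\dd,\vv_n)-L(\zz_0+\dd,\vv_n)>0\,,$$
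and $\Phi(\xx)\ne\zz_0$. If $x(1)\le v_n(1)$, the same argument applies with $\zz_-$ in place of $\zz_+$. Thus $\cT_{\zz_0}$ meets only finitely many antidiagonals. It lies in the quadrant $\{\xx\ge\zz_0+\dd\}$, so it is finite.\qed

\end{document}
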